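\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{example}[thm]{Example}
\newtheorem{defn}{Definition}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbf{R}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\Lo}{\mathcal{L}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\qed}{\hfill$\square$\medskip}

\title{An integer bulk-interface correspondence for multichannel media and waveguides with inversion symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two inversion symmetric scalar periodic media on the line have exactly one interface mode in a common gap when their bulk indices differ. We extend this correspondence to second-order elliptic systems on a cylinder of any dimension, without assuming periodicity. The bulk index becomes a nonnegative integer, which refines the Zak phase. As the impedance contrast at the interface runs from zero to infinity, the number of eigenvalue branches that cross the gap equals the difference of the indices. At each fixed contrast we bound the number of interface modes from above and below, and both bounds are optimal. They give a unique interface mode for a class of aperiodic media, and for dislocated waveguides with no smallness assumption on the gap. Once there are two channels, different Zak phases alone do not force an interface mode.
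\end{abstract}

\section{Introduction}

Waves can be trapped at the junction of two media that share a spectral gap. A \emph{bulk-interface correspondence} predicts these interface modes from invariants of the two media taken separately. Our subject is this correspondence for continuum media that are symmetric under $x\mapsto -x$, and that may have several channels, a cross-section, or no period.

The scalar periodic problem on the line is well understood. Xiao, Zhang and Chan \cite{XZC} related the sign of the surface impedance in a gap to the Zak phases \cite{Zak} of the bands below it. Lin and Zhang \cite{LZ} proved that opposite signs produce an interface mode. Thiang and Zhang \cite[Theorem 2.7]{TZ} proved that there is exactly one, and their theorem is our starting point. Coutant and Lombard \cite{CL} included the converse and allowed imperfect contacts and resonators. Dispersion and damping were treated in \cite{AD,ADH}, and junctions of Hill operators had been studied earlier by Korotyaev \cite{Kor}. The count rests on the impedance being a single monotone function that runs between zero and infinity across the gap. Felbacq \cite{Fel} recently recast it in terms of Maslov indices, and pointed out that the argument gives no such count in higher dimension.

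Outside this setting, the results known to us are of other kinds. Interface modes in waveguides and planar crystals have been obtained by bifurcation from Dirac points, which requires a small perturbation \cite{QLXZ,AQ}. Spectral flows have been computed for a dislocation running through a full period \cite{HK}, and for the momentum along an interface \cite{LLZ}. For aperiodic resonator chains there is an index based on chiral symmetry \cite{AQU}.

One would like the theorem of \cite{TZ} to hold unchanged in every dimension, so that different Zak phases force an interface mode. We show that this is false and determine what holds in its place. A useful observation is that two bulk operators do not determine the interface operator. Multiplying all coefficients of one medium by $t>0$ leaves its bulk operator unchanged but rescales its impedance. The bulk invariants govern this whole family of interfaces.

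Several ingredients are borrowed. Half-guide Dirichlet-to-Neumann operators were used by Fliss \cite{Fli}. Counting eigenvalues by the Morse index of such an operator goes back to Friedlander \cite{Fri}; see \cite{BPS} for the link with spectral flow. Integer invariants built from Bloch parities appear in \cite{HPB,ADB}. Song, Elcoro and Bernevig \cite{SEB} showed for lattice models that related invariants force level crossings under twisted boundary conditions. Our treatment of gap edges adapts the null sequences of criticality theory \cite{PT}.

\medskip
\textbf{Outline and main results.} In Section \ref{sec:main} we attach an integer $n\geq0$ to each gap of a symmetric medium with $N\leq\infty$ channels. For periodic media it is a difference of two parity counts (Proposition \ref{prop:bloch}). The main result is Theorem \ref{thm:main}. It says that exactly $|n_1-n_2|$ branches of interface eigenvalues cross a common gap as $t$ runs from $0$ to $\infty$. It also says that, for each fixed $t$, the number of interface modes is at most $\min\{n_1+n_2,\,2N-n_1-n_2\}$, and at least an explicit number determined by the modes at the gap edges. For $N=1$ this gives the theorem of \cite{TZ} with periodicity replaced by a growth condition (Corollary \ref{cor:scalar}). It also extends the dislocation result of \cite{TZ}, for the first gap, to waveguides of any dimension (Proposition \ref{prop:disloc}).

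Section \ref{sec:sharp} shows that both bounds are attained for all admissible bulk data (Proposition \ref{prop:sharp}). It also gives two media with different Zak phases whose junction has no eigenvalue at all (Example \ref{ex:none}). Section \ref{sec:comparison} compares the single-channel and multichannel pictures.

\section{Multichannel continuum models with inversion symmetry}\label{sec:main}

Let $Y$ be a point, a bounded Lipschitz domain or a flat torus, and write $(x,y)\in\RR\times Y$. We consider
\begin{equation}\label{eq:L}
\Lo\psi=\varepsilon^{-1}\bigl(-\nabla\cdot A\nabla\psi+V\psi\bigr),\qquad \psi:\RR\times Y\to\CC^m .
\end{equation}
On $\partial Y$ we impose the Dirichlet or the Neumann condition. On a torus we fix a transverse quasi-momentum, which covers planar interfaces between crystals. We make two assumptions.
\begin{itemize}
\item The matrices $\varepsilon,V$ (acting on $\CC^m$) and $A$ (acting on gradients) are bounded, measurable and Hermitian. Moreover $\varepsilon$ and $A$ are uniformly positive definite.
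\item The matrices $\varepsilon,V$ are even in $x$, and $A(-x,y)=JA(x,y)J$, where $J$ changes the sign of the $x$-derivative. Thus $\Lo$ commutes with $\mathcal P\psi(x,y)=\psi(-x,y)$.
\end{itemize}
The photonic operator of \cite{TZ} is the real periodic case with $Y$ a point, $m=1$, $A=1/\mu$ and $V=0$.

\subsection{Preliminaries}

Let $\V(\alpha,\beta)$ be the space of $H^1$ functions on $(\alpha,\beta)\times Y$ that satisfy the Dirichlet or quasi-periodicity condition in $y$, if one is imposed. The operator $\Lo$ is defined by the forms
\[
(v,u)=\int \bar v\cdot\varepsilon u,\qquad
q_E(v,u)=\int\overline{\nabla v}\cdot A\nabla u+\bar v\cdot(V-E\varepsilon)u .
\]
We write $q_E[u]=q_E(u,u)$. Unless stated otherwise, integrals are now taken over $(0,\infty)\times Y$. For a real Lipschitz function $\chi(x)$, the product rule gives
\begin{equation}\label{eq:IMS}
q_E[\chi u]=\operatorname{Re}q_E(\chi^2u,u)+\int\overline{u\nabla\chi}\cdot A(u\nabla\chi).
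\end{equation}

Let $\tr$ denote restriction to $x=0$, and put $\V_e=\V(0,\infty)$ and $\V_o=\{v\in\V_e:\tr v=0\}$. The trace space $\T=\tr\V_e$ is a Hilbert space for the quotient of the standard $H^1$ norm, with inner product $\langle\cdot,\cdot\rangle$. It does not depend on the coefficients. We call $N=\dim\T$ the \textbf{number of channels}. Thus $N=m$ if $Y$ is a point, and $N=\infty$ otherwise.

The form domains $\V_e$ and $\V_o$ define the Neumann and Dirichlet operators $\Lo_e$ and $\Lo_o$ on the half-cylinder. These are the restrictions of $\Lo$ to even and odd functions, so
\[
\sigma(\Lo)=\sigma(\Lo_e)\cup\sigma(\Lo_o).
\]
A \textbf{gap} is any open interval disjoint from $\sigma(\Lo)$; it need not be maximal. Let $H$ be $\Lo_e$ or $\Lo_o$, with form domain $\W$, and let $E$ lie in a gap. For a bounded antilinear functional $\ell\in\W^*$, we write $(H-E)^{-1}\ell$ for the unique $w\in\W$ with $q_E(\cdot,w)=\ell$. For $E$ in a bounded set, this map $\W^*\to\W$ has norm $O(1/\operatorname{dist}(E,\sigma(H)))$.

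For a bounded self-adjoint operator $T$, let $\ind T$ be the dimension of its negative spectral subspace. It is constant along norm-continuous paths of invertible self-adjoint operators.

\subsection{Dirichlet-to-Neumann operators in a gap}

Let $E$ lie in a gap. Since $E\notin\sigma(\Lo_o)$, each $f\in\T$ has a unique extension $\Pi_Ef\in\V_e$ with $q_E(v,\Pi_Ef)=0$ for all $v\in\V_o$. The \textbf{Dirichlet-to-Neumann operator} is the bounded self-adjoint operator $\Lambda(E)$ on $\T$ defined by
\[
\langle\tr v,\Lambda(E)f\rangle=q_E(v,\Pi_Ef),\qquad v\in\V_e .
\]
In the scalar case on the line, $\Lambda=-1/\xi_R$, where $\xi_R$ is the impedance function of \cite{TZ}.

\begin{lem}\label{lem:dtn}
The following hold for $E$ in a gap.
\begin{enumerate}
\item[(i)] $\Lambda(E)$ is invertible, and $\Lambda(E)^{-1}g=\tr(\Lo_e-E)^{-1}\ell_g$, where $\ell_g(v)=\langle\tr v,g\rangle$.
\item[(ii)] $\Lambda$ is differentiable in norm, and $\langle f,\Lambda'(E)f\rangle<0$ for $f\neq0$.
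\item[(iii)] $\Lambda(E)$ is the sum of a uniformly positive operator and a compact operator.
\end{enumerate}
\end{lem}

\noindent\textbf{Proof.} (i) The function $w=(\Lo_e-E)^{-1}\ell_g$ satisfies $w=\Pi_E\tr w$ and $\Lambda(E)\tr w=g$. So $\Lambda(E)$ is onto, and being self-adjoint it is invertible.

(ii) For real $E,E'\notin\sigma(\Lo)$ we have
\begin{equation}\label{eq:diff}
\langle f,(\Lambda(E)-\Lambda(E'))g\rangle=(q_E-q_{E'})(\Pi_{E'}f,\Pi_Eg)=(E'-E)(\Pi_{E'}f,\Pi_Eg).
\end{equation}
As $\Pi_E$ is continuous in $E$, this gives $\langle f,\Lambda'(E)f\rangle=-(\Pi_Ef,\Pi_Ef)$.

(iii) Choose $E'$ so negative that $q_{E'}$ is coercive on $\V_e$. Then $\Lambda(E')$ is uniformly positive. By \eqref{eq:diff}, it suffices to show that $\Pi_{E'}:\T\to L^2$ is compact. Let $f_j\to0$ weakly and put $u_j=\Pi_{E'}f_j$. Rellich's theorem gives $u_j\to0$ in $L^2((0,1)\times Y)$. For $\chi=\min\{x,1\}$ we have $\chi^2u_j\in\V_o$, so \eqref{eq:IMS} gives $q_{E'}[\chi u_j]\to0$. Hence $u_j\to0$ in $L^2((1,\infty)\times Y)$ as well. \qed

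\subsection{The bulk index and the parities of Bloch modes}

\begin{defn}
The \textbf{bulk index} of $\Lo$ in a gap is $n=\ind\Lambda(E)$, for any $E$ in the gap.
\end{defn}

By Lemma \ref{lem:dtn}, $n$ is finite and independent of $E$, and $0\leq n\leq N$. The operator $\Lambda(E)$ depends continuously on the coefficients in $L^\infty$. Hence $n$ is unchanged by symmetric deformations that keep $E$ in a gap.

Suppose now that the coefficients have period one in $x$. Let $\Lo(k)$ be the Bloch operator with the condition $u(x+1,y)=e^{ik}u(x,y)$. The number $M$ of its eigenvalues below the gap does not depend on $k$. At $k=0$ and $k=\pi$ we sort the corresponding modes into even and odd ones, and write
\[
M=M_0^e+M_0^o=M_\pi^e+M_\pi^o .
\]

\begin{prop}\label{prop:bloch}
For a periodic medium, $n=M_0^e-M_\pi^o$.
\end{prop}

\noindent\textbf{Proof.} Step 1. The medium is also symmetric about $x=\frac12$. On the half-cell $(0,\frac12)\times Y$, impose Neumann (N) or Dirichlet (D) conditions at $x=0$ and at $x=\frac12$. The problems NN, DD, ND, DN describe the modes counted by $M_0^e$, $M_0^o$, $M_\pi^e$, $M_\pi^o$ respectively. So a point $E$ of the gap is an eigenvalue of none of them.

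Let $X_N$ and $X_D$ be the Dirichlet-to-Neumann operators of the half-cell at $x=0$, with the condition N or D at $x=\frac12$. They are self-adjoint and invertible, as in Lemma \ref{lem:dtn}(i). The form domain of NN is the $q_E$-orthogonal direct sum of the form domain of DN and the space of solutions that defines $X_N$. Adding negative indices gives
\begin{equation}\label{eq:fried}
M_0^e=M_\pi^o+\ind X_N .
\end{equation}

Step 2. Let $v,w\in\V(0,1)$ satisfy the Bloch condition at $k$, and let $w$ solve the equation inside the cell. Their even and odd parts about $x=\frac12$ have traces $\frac12(1\pm e^{ik})\tr v$ and $\frac12(1\pm e^{ik})\tr w$. Hence, integrating over the cell,
\[
q_E(v,w)=2\langle\tr v,X(k)\tr w\rangle,\qquad X(k)=\cos^2\tfrac k2\,X_N+\sin^2\tfrac k2\,X_D .
\]
Given $g\in\T$, let $u_k$ solve the Bloch problem $q_E(v,u_k)=2\langle\tr v,g\rangle$ for all such $v$. This is possible because $E\notin\sigma(\Lo(k))$. Then $X(k)\tr u_k=g$, so $X(k)$ is invertible.

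By Floquet theory, $u=\frac1{2\pi}\int_{-\pi}^{\pi}u_k\,dk$ solves $q_E(v,u)=2\langle\tr v,g\rangle$ on the whole cylinder. It is even, so Lemma \ref{lem:dtn}(i) gives $\tr u=\Lambda(E)^{-1}g$. Therefore
\[
\Lambda(E)^{-1}=\frac1{2\pi}\int_{-\pi}^{\pi}X(k)^{-1}\,dk .
\]

Step 3. Put $Z=X_N^{-1}X_D$. Since every $X(k)$ is invertible, $\sigma(Z)$ avoids $(-\infty,0]$. For $z$ off this half-line,
\[
\frac1{2\pi}\int_{-\pi}^{\pi}\frac{dk}{\cos^2\frac k2+z\sin^2\frac k2}=z^{-1/2}.
\]
The holomorphic functional calculus gives $\Lambda(E)=X_NZ^{1/2}$, an operator form of the classical image impedance formula. Since $Z^*=X_NZX_N^{-1}$, the operators $X_NZ^s$ with $0\leq s\leq\frac12$ are self-adjoint. They are also invertible, so $\ind\Lambda(E)=\ind X_N$. Now use \eqref{eq:fried}. \qed

The total Zak phase $\theta$ of the bands below the gap is given by the product of parities, $e^{i\theta}=(-1)^{M_0^o+M_\pi^o}$ \cite{HPB,ADB}. Proposition \ref{prop:bloch} turns this into
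\begin{equation}\label{eq:zak}
e^{i\theta}=(-1)^{M-n}.
\end{equation}

\subsection{Behaviour at the gap edges}

We again allow aperiodic media, and need a substitute for the Bloch modes at a band edge.

\begin{defn}
A \textbf{threshold mode} at energy $c$ is a weak solution of $(\Lo-c)u=0$ on $\RR\times Y$, locally in $\V$, such that $\int_{|x|<R}|u|^2=o(R^2)$ as $R\to\infty$. Its \textbf{flux} is the element $g\in\T$ with $q_c(v,u)=\langle\tr v,g\rangle$ for all $v\in\V_e$ of bounded support.
\end{defn}

Bloch modes are threshold modes. The even and odd parts of a threshold mode are again threshold modes. Even modes have zero flux, and odd modes have zero trace. Let $e(c)$ be the dimension of the space of traces of even threshold modes at $c$. Let $o(c)$ be the dimension of the space of fluxes of odd ones.

\begin{lem}\label{lem:edge}
Let $(a,b)$ be a bounded gap with index $n$. Let $(c,s)$ be $(a,1)$ or $(b,-1)$. The following hold as $E\to c$ within the gap.
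\begin{enumerate}
\item[(i)] If $f\neq0$ is the trace of an even threshold mode at $c$, then $s\langle f,\Lambda(E)^{-1}f\rangle\to-\infty$.
\item[(ii)] If $f\neq0$ is the flux of an odd threshold mode at $c$, then $s\langle f,\Lambda(E)f\rangle\to+\infty$.
\end{enumerate}
The limits are uniform on the unit sphere of any finite-dimensional space of such $f$. In particular,
\begin{equation}\label{eq:adm}
e(a)\leq n,\qquad o(b)\leq n,\qquad o(a)\leq N-n,\qquad e(b)\leq N-n .
\end{equation}
\end{lem}

\noindent\textbf{Proof.} Let $u$ be the mode. Take $(H,\W)=(\Lo_e,\V_e)$ in case (i), and $(H,\W)=(\Lo_o,\V_o)$ in case (ii). Then $q_c(v,u)=0$ for all $v\in\W$ of bounded support.

Step 1. Let $\chi_R$ equal $1$ on $[0,R]$, vanish on $[2R,\infty)$, and be linear in between. Put $w_R=\chi_Ru\in\W$. By \eqref{eq:IMS} and the growth condition,
\[
|q_c[w_R]|\leq CR^{-2}\int_{x<2R}|u|^2\to0 .
\]
Ellipticity then gives $\|w_R\|_{H^1}=o(R)$, so the $H^1$ norm of $u$ on $\{0<x<R\}$ is $o(R)$. For $v\in\W$,
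\[
q_c(v,w_R)=q_c(v,\chi_Ru)-q_c(\chi_Rv,u)=\int\overline{\nabla v}\cdot A(u\nabla\chi_R)-\overline{v\nabla\chi_R}\cdot A\nabla u .
\]
It follows that $q_c(\cdot,w_R)\to0$ in $\W^*$.

Step 2. We claim that if $\ell\in\W^*$ and $\ell(w_R)$ has a nonzero limit, then
\begin{equation}\label{eq:blow}
s\,\ell\bigl((H-E)^{-1}\ell\bigr)\to-\infty\qquad\text{as }E\to c .
\end{equation}
Let $P$ be the spectral projection of $H$ for $(-\infty,a]$ if $c=a$, and for $[b,\infty)$ if $c=b$. Put $P'=1-P$. On the range of $P'$ the operator $H-c$ is invertible, so Step 1 gives $P'w_R\to0$ in $\W$. Hence $q_c[Pw_R]\to0$, while $\ell(Pw_R)$ has a nonzero limit.

Put $h_E=(H-E)^{-1}\ell$. Then $\ell(h_E)=q_E[Ph_E]+q_E[P'h_E]$, and the last term stays bounded as $E\to c$. The form $-sq_E$ is positive on $P\W$, so the Cauchy--Schwarz inequality gives
\[
|\ell(Pw_R)|^2=|q_E(Pw_R,Ph_E)|^2\leq|q_E[Pw_R]|\;|q_E[Ph_E]| .
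\]
Suppose $q_E[Ph_E]$ stayed bounded along some sequence $E\to c$. We would get $|\ell(Pw_R)|^2\leq C|q_c[Pw_R]|\to0$, a contradiction. This proves \eqref{eq:blow}.

Step 3. For (i), take $\ell=\ell_f$. Then $\ell(w_R)=\langle f,f\rangle$, and Lemma \ref{lem:dtn}(i) applies.

For (ii), choose $F\in\V_e$ of bounded support with $\tr F=f$, and put $\ell^E=q_E(\cdot,F)\in\V_o^*$. Then $\Pi_Ef=F-(\Lo_o-E)^{-1}\ell^E$, so
\[
\langle f,\Lambda(E)f\rangle=q_E[F]-\ell^E\bigl((\Lo_o-E)^{-1}\ell^E\bigr).
\]
We have $\ell^E-\ell^c=O(|E-c|)$, and the resolvent is $O(|E-c|^{-1})$. So replacing $\ell^E$ by $\ell^c$ changes the right side by a bounded amount. For large $R$ we have $\ell^c(w_R)=\langle f,f\rangle$, and \eqref{eq:blow} gives (ii).

Both $\Lambda$ and $\Lambda^{-1}$ are monotone in $E$, so the uniformity follows from Dini's theorem. Both have $n$ negative and $N-n$ positive directions, which gives \eqref{eq:adm}. \qed

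For a scalar periodic medium on the line, \eqref{eq:adm} says that $n=1$ if the Bloch mode at the lower edge of a band gap is even, and $n=0$ if it is odd. The index of \cite{TZ} is therefore $\gamma=(-1)^{n-1}$.

\subsection{Counting interface modes}

Let $\Lo_1$ and $\Lo_2$ be of the form \eqref{eq:L}, with the same $m$, $Y$ and boundary conditions. Suppose that they have a common bounded gap $I=(a,b)$. Subscripts $1,2$ indicate the medium.

For $t>0$, let $\tilde\Lo_t$ be the operator with coefficients
\[
(\varepsilon_1,A_1,V_1)\quad\text{for }x<0,\qquad (t\varepsilon_2,tA_2,tV_2)\quad\text{for }x>0 .
\]
It acts as $\Lo_1$ on the left and as $\Lo_2$ on the right. We call $t$ the \textbf{impedance contrast}; the interface operator of \cite{TZ} is $\tilde\Lo_1$. An \textbf{interface mode} is an $L^2$ eigenfunction of $\tilde\Lo_t$. Let $\N(t)$ be the number of eigenvalues in $I$, counted with multiplicity.

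\begin{lem}\label{lem:match}
For $E\in I$, put $K(t,E)=\Lambda_1(E)+t\Lambda_2(E)$. Then $\tilde\Lo_t-E$ is invertible if and only if $K(t,E)$ is, and $\tr$ is an isomorphism between their kernels.
\end{lem}

\noindent\textbf{Proof.} The form domain of $\tilde\Lo_t$ is the direct sum of two spaces. The first consists of the functions with zero trace. The second consists of the functions equal to $\Pi_{1,E}f(-x,y)$ on the left and to $\Pi_{2,E}f(x,y)$ on the right, with $f\in\T$. They are orthogonal for the form of $\tilde\Lo_t-E$. On the first space this form is invertible, because $E$ is in the resolvent set of both Dirichlet operators. On the second it equals $\langle f,K(t,E)f\rangle$. \qed

Reflecting in $x$ exchanges the media and replaces $t$ by $1/t$, so we may assume $n_1\geq n_2$. Define
\begin{equation}\label{eq:p}
\begin{aligned}
p_a&=\max\{0,\ e_1(a)-n_2,\ o_2(a)+n_1-N\},\\
p_b&=\max\{0,\ o_1(b)-n_2,\ e_2(b)+n_1-N\},
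\end{aligned}
\end{equation}
where the last entries are omitted if $N=\infty$. By \eqref{eq:adm}, both numbers lie between $0$ and $n_1-n_2$. Our main result is the following.

\begin{thm}\label{thm:main}
Let $\Lo_1,\Lo_2$ have a common bounded gap $I=(a,b)$, with bulk indices $n_1\geq n_2$.
\begin{enumerate}
\item[(i)] There are $N$ continuous functions $\lambda_1\leq\lambda_2\leq\cdots$ from $(0,\infty)$ to $[a,b]$ such that the spectrum of $\tilde\Lo_t$ in $I$, with multiplicity, consists of those $\lambda_i(t)$ that lie in $I$. They satisfy
\[
\lim_{t\to0}\lambda_i(t)=\begin{cases}a,&i\leq n_1,\\ b,&i>n_1,\end{cases}
\qquad
\lim_{t\to\infty}\lambda_i(t)=\begin{cases}a,&i\leq n_2,\\ b,&i>n_2.\end{cases}
\]
Thus exactly $n_1-n_2$ branches cross the gap, and each of the others ends at the edge where it starts. Every $E\in I$ is an interface eigenvalue for at least $n_1-n_2$ values of $t$, counted with multiplicity.
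\item[(ii)] For every $t>0$,
\begin{equation}\label{eq:bounds}
\max\{0,\ p_a+p_b-(n_1-n_2)\}\ \leq\ \N(t)\ \leq\ \min\{n_1+n_2,\ 2N-n_1-n_2\}.
\end{equation}
\end{enumerate}
\end{thm}

\noindent\textbf{Proof.} Step 1. Let $\kappa_1(t,E)\leq\kappa_2(t,E)\leq\cdots$ be the min-max values of $K(t,E)$. They are jointly continuous. By Lemma \ref{lem:dtn}(iii), the essential spectrum of $K$ is strictly positive. So the nonpositive $\kappa_i$ are exactly the nonpositive eigenvalues of $K$, with multiplicity.

If $\kappa_i(t,E)\leq0$, then $K(t,E)\leq0$ on some subspace of dimension $i$. Lemma \ref{lem:dtn}(ii) then gives $\kappa_i(t,E')<0$ for all $E'>E$ in $I$. Hence there is a unique $\lambda_i(t)\in[a,b]$ such that
\begin{equation}\label{eq:sign}
\operatorname{sign}\kappa_i(t,E)=\operatorname{sign}(\lambda_i(t)-E),\qquad E\in I .
\end{equation}
By \eqref{eq:sign}, the sets $\{t:\lambda_i(t)>E\}$ and $\{t:\lambda_i(t)<E\}$ are open, so $\lambda_i$ is continuous. Lemma \ref{lem:match} identifies the values $\lambda_i(t)\in I$ with the spectrum of $\tilde\Lo_t$ in $I$.

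Step 2. Fix $E\in I$. As $t\to0$, $K(t,E)$ tends in norm to the invertible operator $\Lambda_1(E)$. So for small $t$ we have $\lambda_i(t)<E$ if $i\leq n_1$, and $\lambda_i(t)>E$ if $i>n_1$. As $t\to\infty$, the same argument applies to $t^{-1}K(t,E)\to\Lambda_2(E)$. Since $E$ is arbitrary, this proves (i).

Step 3. From now on $t$ is fixed. We use two consequences of \eqref{eq:sign}:
\begin{itemize}
\item if $K(t,E)>0$ on a subspace of codimension $r$, then $\lambda_i(t)>E$ for $i>r$;
\item if $K(t,E)<0$ on a subspace of dimension $r$, then $\lambda_i(t)<E$ for $i\leq r$.
\end{itemize}
For every $E\in I$, the positive spectral subspaces of $\Lambda_1(E)$ and $\Lambda_2(E)$ meet in codimension at most $n_1+n_2$. Hence $\lambda_i(t)=b$ for $i>n_1+n_2$. If $N<\infty$, the negative spectral subspaces meet in dimension at least $n_1+n_2-N$. Hence $\lambda_i(t)=a$ for $i\leq n_1+n_2-N$. Counting the remaining $i$ gives the upper bound.

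Step 4. For the lower bound we may assume $p_a,p_b>0$, since otherwise it is zero. We show that
\begin{equation}\label{eq:pin}
\lambda_i(t)>a\quad\text{for }i>n_1-p_a,\qquad \lambda_i(t)<b\quad\text{for }i\leq n_2+p_b .
\end{equation}
Fix $E_0\in I$, and choose $\eta>0$ with $\sigma(\Lambda_j(E_0))\cap(-\eta,\eta)=\emptyset$ for $j=1,2$.

First let $E<E_0$ be close to $a$, so that $\Lambda_j(E)\geq\Lambda_j(E_0)$. By Lemma \ref{lem:edge}(i) and the min-max principle, at least $e_1(a)$ of the $n_1$ negative eigenvalues of $\Lambda_1(E)$ lie in $(-t\eta,0)$. So $\Lambda_1(E)>-t\eta$ on a subspace of codimension at most $n_1-e_1(a)$. Also $t\Lambda_2(E)\geq t\eta$ on a subspace of codimension $n_2$. Therefore $K(t,E)>0$ on a subspace of codimension at most $n_1-(e_1(a)-n_2)$.

If $N<\infty$, Lemma \ref{lem:edge}(ii) shows that $\Lambda_2(E)\to+\infty$ on a subspace of dimension $o_2(a)$, while $\Lambda_1(E)$ is bounded below. So $K(t,E)>0$ on this subspace, whose codimension is $n_1-(o_2(a)+n_1-N)$. This proves the first half of \eqref{eq:pin}.

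Next let $E>E_0$ be close to $b$, so that $\Lambda_j(E)\leq\Lambda_j(E_0)$. By Lemma \ref{lem:edge}(ii), $\Lambda_1(E)\to-\infty$ on a subspace of dimension $o_1(b)=n_2+(o_1(b)-n_2)$. So $K(t,E)<0$ there.

If $N<\infty$, Lemma \ref{lem:edge}(i) shows that $t\Lambda_2(E)<\eta$ on a subspace of dimension $n_2+e_2(b)$. Also $\Lambda_1(E)\leq-\eta$ on a subspace of dimension $n_1$. So $K(t,E)<0$ on a subspace of dimension at least $n_2+(e_2(b)+n_1-N)$. This proves the second half of \eqref{eq:pin}.

Thus $\lambda_i(t)\in I$ whenever $n_1-p_a<i\leq n_2+p_b$, which is the lower bound. \qed

With one channel, the count is exact and periodicity is not needed.

\begin{cor}\label{cor:scalar}
Let $N=1$. If $n_1=n_2$, there is no interface mode in $I$. If $n_1\neq n_2$, there is at most one. In the latter case there is exactly one, for every $t$, provided that at each endpoint of $I$ at least one of the media has a nonzero threshold mode.
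\end{cor}

\noindent\textbf{Proof.} The first two statements are the upper bound in \eqref{eq:bounds}. Let $n_1=1$ and $n_2=0$. A nonzero solution of an ordinary differential equation has nonzero Cauchy data. So by \eqref{eq:adm}, a threshold mode at $a$ gives $e_1(a)=1$ or $o_2(a)=1$, and hence $p_a=1$. In the same way $p_b=1$. \qed

\begin{rem}
If the media are periodic and $I$ is the intersection of two band gaps, each endpoint carries a Bloch mode. This recovers \cite[Theorem 2.7]{TZ} and its converse. The corollary also covers Schr\"odinger operators with even, real-analytic, quasi-periodic potentials and Diophantine frequencies. For these, Eliasson \cite{Eli} proved Floquet reducibility at every gap edge above a certain energy, and at every gap edge if the potential is small. Each such edge therefore carries a bounded solution.
\end{rem}

We next apply the theorem to a dislocation. Here $Y$ and $m$ are arbitrary.

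\begin{prop}\label{prop:disloc}
Let $\Lo_1$ have period one, and let $I=(a,b)$ be a maximal gap with one band below it. Let $\Lo_2$ be the translate of $\Lo_1$ by $\frac12$ in $x$. Then $\{n_1,n_2\}=\{0,1\}$ and $\N(t)\leq1$ for all $t$. If $b$ is attained at $k=\pi$ and is not an $L^2$ eigenvalue of $\Lo_1$, then $\N(t)=1$ for all $t$.
\end{prop}

\noindent\textbf{Proof.} The translation preserves parities at $k=0$ and reverses them at $k=\pi$. In terms of the counts for $\Lo_1$, Proposition \ref{prop:bloch} gives
\[
n_1=M_0^e-M_\pi^o,\qquad n_2=M_0^e-M_\pi^e .
\]
Both are nonnegative and $M=1$. Hence $M_0^e=1$, $M_0^o=0$ and $\{n_1,n_2\}=\{0,1\}$. The bound $\N(t)\leq1$ follows from \eqref{eq:bounds}. The hypotheses are symmetric in the two media, so we may assume $n_1=1$.

The lowest mode $\varphi$ of $\Lo_1(\pi)$ is then even, and vanishes at $x=\pm\frac12$. Its restriction to $|x|<\frac12$ is a trial function for every $\Lo_1(k)$. So the first band is highest at $k=\pi$, and $\varphi$ has energy $a$. If $\tr\varphi$ were zero, $\varphi$ would be a trial function for the half-cell problem DD, contradicting $M_0^o=0$. Therefore $e_1(a)\geq1$.

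Let $\psi$ be an eigenfunction of $\Lo_1(\pi)$ at $b$ with a definite parity. Its trace and flux cannot both vanish at $x=0$, or both at $x=\frac12$. Otherwise they would vanish on all integer translates of that plane, and cutting $\psi$ off to one cell would give an $L^2$ eigenfunction. If $\psi$ were even, its translate would be an odd mode of $\Lo_2$ with nonzero flux. This contradicts $o_2(b)\leq n_2=0$. So $\psi$ is odd and $o_1(b)\geq1$. Thus $p_a=p_b=1$, and \eqref{eq:bounds} gives $\N(t)=1$. \qed

\section{Sharpness of the correspondence}\label{sec:sharp}

Our examples are built from the Mathieu operator $-d^2/dx^2+\cos2\pi x$ and its half-period translate. They have the same first band $[E_{\min},a_0]$, followed by an open gap $(a_0,b_0)$. By Proposition \ref{prop:disloc}, we can name them $H_1$ and $H_2$ so that their indices in this gap are $1$ and $0$. Their scalar Dirichlet-to-Neumann functions satisfy $\zeta_1<0<\zeta_2$ in the gap. By Lemma \ref{lem:edge},
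\begin{equation}\label{eq:zeta}
\zeta_1(E)\to0,\qquad \zeta_2(E)\to+\infty\qquad\text{as }E\downarrow a_0 .
\end{equation}

\subsection{Both bounds are attained}

\begin{prop}\label{prop:sharp}
Fix a bounded interval $I=(a,b)$ and integers $0\leq n_2\leq n_1\leq N<\infty$. Fix also nonnegative integers $e_j(a),o_j(a),e_j(b),o_j(b)$, $j=1,2$, subject only to \eqref{eq:adm}. There are real periodic media on the line with these data for which $\N(1)$ equals the lower bound in \eqref{eq:bounds}. There are others for which it equals the upper bound.
\end{prop}

\noindent\textbf{Proof.} A \emph{block} is an operator $\alpha H_j+\beta$, $\alpha>0$, whose first gap contains $I$. Its index and its gap can be prescribed freely. Call a block \emph{pinned} at $a$, or at $b$, if its gap ends there.

Let each medium be a direct sum of $N$ blocks, $n_j$ of which have index $1$. Inside its gap a block has no threshold mode, since nonzero solutions grow exponentially. So by \eqref{eq:adm}, $e_j(a)$ and $o_j(b)$ count the blocks of index $1$ pinned at $a$ and at $b$. Likewise $o_j(a)$ and $e_j(b)$ count the pinned blocks of index $0$. All the given data can therefore be realized, with any pairing of left and right blocks into channels.

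Call a channel \emph{mixed} if its two indices differ. By Corollary \ref{cor:scalar}, an unmixed channel has no mode in $I$. A mixed channel has exactly one mode in the intersection $I'\supseteq I$ of the gaps of its two blocks. By Theorem \ref{thm:main}(i), we can place this mode anywhere in $I'$, by multiplying the coefficients of the right block by a constant.

For the upper bound, pair the blocks so as to obtain $\min\{n_1+n_2,2N-n_1-n_2\}$ mixed channels. Then place all their modes in $I$.

For the lower bound, use $n_2$ channels with indices $(1,1)$, $N-n_1$ channels with indices $(0,0)$, and $n_1-n_2$ channels with indices $(1,0)$. Put the pinned blocks in unmixed channels as far as possible. There remain $\max\{0,e_1(a)-n_2\}$ left blocks and $\max\{0,o_2(a)+n_1-N\}$ right blocks to be pinned at $a$. These fit into the first $p_a$ mixed channels. Similarly, the remaining blocks to be pinned at $b$ fit into the last $p_b$ mixed channels. Then $I'=I$ in exactly $\max\{0,p_a+p_b-(n_1-n_2)\}$ mixed channels. In every other mixed channel, place the mode in $I'\setminus I$. \qed

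\begin{rem}
The bounds are also attained when $N=\infty$. Take the examples above with at least $n_1+n_2$ channels and no pinned block of index $0$. Add $-\partial_y^2$ on a short interval with Neumann conditions. The nonconstant transverse modes then contribute only above $b$.
\end{rem}

\subsection{Different Zak phases without interface modes}

A decoupled example only moves the mode out of the common gap. Coupling the channels can remove it altogether.

\begin{example}\label{ex:none}\rm
By \eqref{eq:zeta}, we can choose $c\in(a_0,b_0)$ with $\zeta_2>\sqrt{c-a_0}$ on $(a_0,c)$. We can then choose $b\in(a_0,c)$ with $|\zeta_1|<\sqrt{c-b}$ on $(a_0,b)$. Let $O$ be the rotation of $\CC^2$ by $\pi/4$, let $\mathbf e_1,\mathbf e_2$ be the standard basis, and put
\[
\Lo_1=H_1\oplus\Bigl(-\frac{d^2}{dx^2}+b\Bigr),\qquad
\Lo_2=O\Bigl[H_2\oplus\Bigl(-\frac{d^2}{dx^2}+c\Bigr)\Bigr]O^{-1}.
\]
Each medium has one band below the common gap $(a_0,b)$, and $(n_1,n_2)=(1,0)$. By \eqref{eq:zak}, the Zak phases differ. Nevertheless \emph{$\tilde\Lo_1$ has no eigenvalue at any energy.}

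To see this, let $\psi$ be an $L^2$ solution at energy $E$. Recall that a scalar periodic equation has no nonzero solution in $L^2$ of a half-line when $E$ is in its spectrum.
\begin{itemize}
\item If $E<E_{\min}$, both $\Lambda_j(E)$ are positive, so $K(1,E)>0$.
\item If $E_{\min}\leq E\leq a_0$, then $\psi(0)$ and $\psi'(0)$ lie in $\CC\mathbf e_2\cap\CC O\mathbf e_2=\{0\}$.
\item If $a_0<E<b$, then $K(1,E)\geq\zeta_1(E)+\sqrt{c-E}>0$.
\item If $b\leq E<c$, then $\psi(0)$ and $\psi'(0)=-\Lambda_2(E)\psi(0)$ lie in $\CC\mathbf e_1$. But $\Lambda_2(E)$ has distinct eigenvalues, with eigenvectors $O\mathbf e_1$ and $O\mathbf e_2$. So $\psi(0)=\psi'(0)=0$.
\item If $E\geq c$, then $\psi(0)$ and $\psi'(0)$ lie in $\CC\mathbf e_1\cap\CC O\mathbf e_1=\{0\}$.
\end{itemize}
In every case $\psi=0$.
\end{example}

The next example shows that Proposition \ref{prop:disloc} needs both the condition $k=\pi$ and the restriction to the first gap.

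\begin{example}\rm
Let $E_*\in(a_0,b_0)$ be the interface eigenvalue of $H_1$ and $H_2$ at $t=1$.

(a) Take the scalar waveguides $\Lo_j=H_j-\partial_y^2$ on $\RR\times(0,h)$ with Neumann walls. Choose $h$ so that $b=E_{\min}+\pi^2/h^2$ lies in $(a_0,E_*)$. Then $(a_0,b)$ is the first gap, the Zak phases differ, and $b$ is attained at $k=0$. The interface operator on the line is bounded below by $E_{\min}$, since both half-line Neumann forms are. So nonconstant transverse modes give no spectrum below $b$, and there is no interface mode in $(a_0,b)$.

(b) Take $\Lo_j=H_j\oplus(H_j+\beta)$, with $\beta$ slightly less than $b_0-a_0$. The gap $(a_0+\beta,b_0)$ has two bands below it, and both edges are at $k=\pi$. It contains neither $E_*$ nor $E_*+\beta$, so it contains no interface mode.
\end{example}

Finally, the threshold hypothesis of Corollary \ref{cor:scalar} cannot be dropped, even for limit-periodic media and a maximal common gap. The construction is in the spirit of an example of Johnson and Moser \cite{JM}.

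\begin{example}\rm
Let $G(x)=\sum_{j\geq0}2^{j/2}(1-\cos2^{-j}x)$. Splitting the sum at $2^j\approx|x|$ shows that $G(x)$ is comparable to $|x|^{1/2}$ for $|x|\geq1$. The potential $V_2=G''+(G')^2$ is even and limit-periodic, and $u=e^G$ solves $\Lo_2u=0$ for $\Lo_2=-d^2/dx^2+V_2$. As $u$ grows subexponentially, Shnol's theorem gives $0\in\sigma(\Lo_2)$. For $v\in H^1(0,\infty)$, integration by parts and the Cauchy--Schwarz inequality give
\[
q_0[v]=\int_0^\infty u^2\,|(v/u)'|^2\geq\delta|v(0)|^2,\qquad \delta=\Bigl(\int_0^\infty u^{-2}\Bigr)^{-1}>0 .
\]
Hence $\Lo_2\geq0$, and $\Lambda_2(E)\geq\delta$ for all $E<0$.

Put $\Lo_1=H_1-a_0+a$. By \eqref{eq:zeta}, we can take $a<0$ so close to $0$ that $(a,0)$ is a maximal common gap and $|\Lambda_1|<\delta$ on it. The indices are $1$ and $0$. But $K(1,E)>0$ throughout, so there is no interface mode in the gap.
\end{example}

\section{Comparison of single-channel and multichannel models}\label{sec:comparison}

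With one channel there is at most one crossing branch. A single threshold mode at each edge keeps it inside the gap for all $t$. This is why, for scalar periodic media, the bulk indices determine the number of modes at every individual interface.

With more channels, the mode at a gap edge may belong to a channel that has nothing to do with the crossing branches. These branches can then leave the gap at a finite contrast. Proposition \ref{prop:sharp} shows that \eqref{eq:bounds} cannot be improved using only the indices and the parity counts at the edges. The number of crossing branches, however, is always $|n_1-n_2|$. By \eqref{eq:zak}, the Zak phases and band numbers detect only its parity.

We have used the reflection $\psi(x,y)\mapsto\psi(-x,y)$ throughout. Our results do not cover inversions that also act on $y$ or on the polarization, as in elasticity, nor the full Maxwell system or the lattice models of \cite{TZ}. In those settings the even and odd sectors need not be Neumann and Dirichlet problems for a semibounded elliptic operator, and the definition of the index would have to be adapted.

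\end{document}
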